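\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\LL{\mathcal L}
\def\MM{\mathcal M}
\def\TT{\mathcal T}
\def\E{\mathbf E}
\def\om{\omega}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title[Optimal ASIP for one-parameter families]{The optimal error in the invariance principle for one-parameter families of interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Birkhoff sums along the orbit of a marked point in a one-parameter family of piecewise expanding interval maps. On the set of transversal parameters we prove an almost sure invariance principle with error $O(\log n)$, and we show that this order is optimal whenever the variance is not zero. No mixing, uniform Lasota--Yorke inequality or complexity bound is assumed. Vector-valued observables and singularities of Lorenz type are allowed. For the turning point of an analytic family of tent maps, transversality need not be assumed either: it is enough that no itinerary occurs with positive probability.
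\end{abstract}

\maketitle

\section{Introduction}

We first describe the results for tent maps and postpone the general setting to Section~\ref{s.main}. A \emph{family of tent maps} consists of continuous maps $T_a:[0,1]\to[0,1]$, $a\in[0,1]$, with $T_a(0)=T_a(1)=0$ and with a turning point $c_a\in(0,1)$ which is $C^1$ in $a$. On each side of the turning point, $(a,x)\mapsto T_a(x)$ is $C^{1+\alpha}$ up to the boundary and $|T_a'|\ge\lambda>1$. Every $T_a$ has a unique absolutely continuous invariant probability measure (acip) $\mu_a$. For a H\"older function $\varphi$, put
$$
\sigma_a^2=\lim_{n\to\infty}\frac1n\operatorname{Var}_{\mu_a}\Big(\sum_{i<n}\varphi\circ T_a^i\Big).
$$
We call $a$ \emph{transversal} if the points $T_a^n(c_a)$, $n\ge1$, avoid $\{0,c_a,1\}$ and their derivatives with respect to $a$ are unbounded in $n$.

Schnellmann proved that in a transversal family the turning point is typical for $\mu_a$ for almost every $a$ \cite{S1}. In \cite{S2} he obtained an \emph{almost sure invariance principle} (ASIP) in the parameter. Near a mixing transversal map, the normalised Birkhoff sums along the orbit of $c_a$ can be coupled with a Brownian motion up to an error $O(n^\gamma)$, for every $\gamma>2/5$. His general theorem requires, in addition to transversality, mixing together with a uniform Lasota--Yorke inequality (condition (II) there) and a complexity bound on the parameter space (condition (III)). He asks whether the exponent can be lowered, whether (III) follows from the other conditions, and whether Lorenz maps can be included.

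This ASIP is used in \cite{dLS,CP} to study the modulus of continuity of $a\mapsto\int\varphi\,d\mu_a$. Aspenberg, Baladi and Persson \cite{ABP} proved a version for the quadratic family, again for $\gamma>2/5$. Persson \cite{P} obtained typicality for some families in which (III) is not known to hold. We have found no parameter ASIP with a smaller error in the literature. For a single map with a random initial point, the best errors we have found there are $O(\log^2n)$ for scalar observables \cite{CDKM} and $o(n^\varepsilon)$ for vector-valued ones \cite{LW}. For bounded i.i.d.\ variables the optimal error is $O(\log n)$, by the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}. We reach this order in the parameter space.

\begin{theorem}\label{t.tent}
Let $T_a$ be a family of tent maps whose set $\TT$ of transversal parameters has positive measure, and let $\varphi$ be H\"older. There is a probability space carrying a parameter $a$, uniformly distributed in $\TT$, and a standard Brownian motion $W$ such that almost surely
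\begin{equation}\label{e.tent}
\sum_{i=1}^n\Big(\varphi(T_a^i(c_a))-\int\varphi\,d\mu_a\Big)=\sigma_aW(n)+O(\log n).
\end{equation}
Under any coupling, the event that $\sigma_a>0$ and the error is $o(\log n)$ has probability zero.
\end{theorem}

This is a special case of our main result, Theorem~\ref{t.main}. That theorem needs neither (II) nor (III), and it covers Lorenz maps.

For analytic families of tent maps we can also remove the transversality hypothesis. The family is \emph{analytic} if $c_a$ and the two branches are real analytic on neighbourhoods of their closed domains. The \emph{itinerary} of $a$ is the sequence of signs of $T_a^n(c_a)-c_a$, $n\ge1$.

\begin{theorem}\label{t.analytic}
Let $T_a$ be an analytic family of tent maps in which each itinerary occurs only on a null set of parameters. Then almost every parameter is transversal. Hence \eqref{e.tent} holds with $a$ uniformly distributed in $[0,1]$.
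\end{theorem}

The condition on the itineraries cannot be omitted (Remark~\ref{r.necessary}). Transversality in analytic families of smooth unimodal maps is studied in \cite{ALM}. For the relation between transversality and the topological classes of tent maps see \cite{BS}.

As in \cite{S2}, we freeze the parameter on a small interval and compare with a single map. We do so for a much longer time: a parameter frozen at time $n$ is used for $n^2$ steps. The comparison is a shadowing argument (a related one appears in \cite{CP}), and it uses spectral information on the frozen map only. We may therefore freeze the parameter with the best constants in the interval, and this replaces all uniformity assumptions.

For the frozen map we need a coupling with logarithmic error, which we prove in full. One auxiliary Gaussian vector is handed from block to block and converts the Birkhoff sum into a sum of independent vectors with smooth densities. To these we apply the dyadic scheme of \cite{KMT}; compare \cite{GZ} for nearly Gaussian smooth laws. The idea of obtaining couplings from perturbed transfer operators by smoothing is taken from Gou\"ezel \cite{G}. Gaussian summands are also used to absorb errors in \cite{LW}.

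Section~\ref{s.main} gives the general statement. Section~\ref{s.ex} contains examples and the proofs of Theorems~\ref{t.tent} and~\ref{t.analytic}. Section~\ref{s.prel} collects facts about single maps, and Section~\ref{s.switch} compares the parameter space with the phase space. The main theorem is proved in Section~\ref{s.proof}, and the coupling for a single map in Section~\ref{s.kmt}.

\section{Main statement}\label{s.main}

Lebesgue measure is denoted by $m$ or $|\cdot|$. Let $T_a:[0,1]\to[0,1]$, $a\in[0,1]$, have partition points $0=b_0(a)<\dots<b_p(a)=1$. Put $\rho_a(x)=\min_k|x-b_k(a)|$ and $T_a'=\partial_xT_a$. We assume that there are $0<\alpha<1$, $\lambda>1$ and $L\ge1$ with the following properties.
\begin{itemize}
\item[(i)] The functions $b_k$ are $L$-Lipschitz.
\item[(ii)] On $\{(a,x):\rho_a(x)>0\}$ the map $(a,x)\mapsto T_a(x)$ is $C^1$, $|T_a'|\ge\lambda$, and $|\partial_aT_a|\le L|T_a'|$.
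\item[(iii)] For each $a$, the function $1/T_a'$ is $\alpha$-H\"older on each $(b_{k-1}(a),b_k(a))$. Moreover,
$$
\Big|\log\frac{|T_{a'}'(x')|}{|T_a'(x)|}\Big|\le L\Big(\frac r{\rho_a(x)}\Big)^\alpha\quad\text{if }\rho_a(x)>0\text{ and }|a-a'|,|x-x'|\le r\le\frac{\rho_a(x)}{4L}.
$$
\end{itemize}
The families in \cite[Section~2]{S2} satisfy (i)--(iii), after decreasing $\alpha$ if it equals $1$.

An \emph{observable} is a bounded Borel map $\varphi:[0,1]^2\to\R^d$, written $\varphi_a(x)$, which satisfies
\begin{itemize}
\item[(iv)] $\int_0^1\osc(\varphi,r,a,x)\,dx\le Lr^\alpha$ for all $a$ and all $r>0$.
\end{itemize}
Here $\osc(\varphi,r,a,x)$ is the diameter of $\{\varphi_{a'}(x'):|a'-a|<r,\ |x'-x|<r\}$.

\subsection{Transversal parameters}
Let $x_0:[0,1]\to[0,1]$ be $C^1$, and put
$$
x_n(a)=T_a^n(x_0(a)),\qquad D_n(a)=|(T_a^n)'(x_0(a))|,\qquad K=\frac{L\lambda}{\lambda-1}.
$$
The set of \emph{transversal} parameters is
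$$
\TT=\{a\in(0,1):\ \rho_a(x_n(a))>0\text{ for all }n\ge0,\ \sup\nolimits_n|x_n'(a)|=\infty\}.
$$
As long as the orbit avoids the partition points, $x_{i+1}'=T_a'(x_i)(x_i'+v_i)$ with $|v_i|\le L$. Summing a geometric series gives
\begin{equation}\label{e.cone}
\Big|\frac{x_{n+j}'(a)}{(T_a^j)'(x_n(a))}-x_n'(a)\Big|\le K.
\end{equation}
If the whole orbit avoids them, then $\tau(a)=\lim|x_n'(a)|/D_n(a)$ therefore exists, and
\begin{equation}\label{e.tau}
\big|\tau(a)D_n(a)-|x_n'(a)|\big|\le K,\qquad n\ge0.
\end{equation}
Such a parameter is transversal if and only if $\tau(a)>0$, and if and only if $|x_n'(a)|>K$ for some $n$.

\begin{lemma}\label{l.open}
Let $\om$ be an open interval on which $x_0,\dots,x_{n-1}$ avoid the partition points and $|x_n'|\ge2K$. Then $\om\setminus\TT$ is countable.
\end{lemma}

\begin{proof}
On the open subset of $\om$ where $x_0,\dots,x_{n+j-1}$ avoid the partition points, \eqref{e.cone} gives $|x_{n+j}'|\ge K\lambda^j>L$. So $x_{n+j}-b_k$ has at most one zero in each component.
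\end{proof}

\subsection{Main statement}
A point is \emph{typical} for $\mu$ if the empirical measures of its orbit converge weakly to $\mu$.

\begin{theorem}\label{t.main}
Assume (i)--(iii). For almost every $a\in\TT$, the point $x_0(a)$ is typical for an ergodic acip $\mu_a$ of $T_a$. Let $\varphi\not\equiv0$ satisfy (iv), and let $m_1\ll m$ be a probability measure on $\TT$. For a standard Brownian motion $W$ in $\R^d$, write
$$
\Sigma_a=\lim_{n\to\infty}\frac1n\Cov_{\mu_a}\Big(\sum_{i<n}\varphi_a\circ T_a^i\Big),\qquad
\mathcal E_n=\Big|\sum_{i<n}\big(\varphi_a(x_i(a))-\mu_a(\varphi_a)\big)-\Sigma_a^{1/2}W(n)\Big|.
$$
\begin{itemize}
\item[(a)] There is a coupling of $a\sim m_1$ with $W$ such that almost surely
$$\limsup_{n\to\infty}\mathcal E_n/\log n\le C(a)<\infty,$$
where $C(a)$ depends only on $T_a$ and $\varphi_a$.
\item[(b)] For every coupling of $a\sim m_1$ with $W$, almost surely
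$$\limsup_{n\to\infty}\mathcal E_n/\log n\ge\|\Sigma_a\|/(8\|\varphi\|_\infty).$$
\end{itemize}
\end{theorem}

We do not determine the best constant in (a). Couplings on countably many disjoint parameter intervals can be combined by first choosing the interval at random. So (i)--(iv) are needed only locally in $a$.

\begin{remark}\label{r.source}
Theorem~\ref{t.main} contains \cite[Theorem~2.6]{S2}, with $O(\log n)$ in place of $O(n^\gamma)$. The observables there belong to the space $V_\alpha$ of functions with
$$
\|f\|_\alpha=\|f\|_1+\sup_{r>0}r^{-\alpha}\int_0^1\osc(f,r,x)\,dx<\infty,
$$
where $\osc(f,r,x)$ is the essential oscillation of $f$ on $(x-r,x+r)\cap[0,1]$. The representative of $f$ given by the upper limit of its local averages satisfies (iv). Another representative changes only finitely many terms $f(x_n(a))$ for almost every $a\in\TT$, because $x_n'(a)\neq0$ for large $n$.

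The transversality condition (I) of \cite{S2} provides an interval $(0,\epsilon)$ as in Lemma~\ref{l.open}; see the proof of \cite[Lemma~2.4]{S2}. Take $m_1$ uniform on $\{a<\epsilon:\sigma_a>0\}$ and divide by $\sigma_a=\Sigma_a^{1/2}$. Under the remaining hypotheses of \cite{S2}, this set is the whole interval when $\epsilon$ is small \cite[Lemma~4.5]{S2}.
\end{remark}

\section{Tent maps and further examples}\label{s.ex}

\subsection{Tent maps}
Theorem~\ref{t.tent} is Theorem~\ref{t.main} with $x_0(a)=T_a(c_a)$. Below we write $c_n(a)=T_a^n(c_a)$, $n\ge0$.

\begin{proof}[Proof of Theorem~\ref{t.analytic}]
The parameters for which some $c_n(a)$, $n\ge1$, lies in $\{0,c_a,1\}$ have eventually periodic itineraries, so they form a null set. Let $\mathcal N$ be the set of the other non-transversal parameters in $(0,1)$. On $\mathcal N$ we have $|c_n'|\le K$ for all $n\geq1$.

Let $f_\pm(a,x)$ be the analytic extensions of the two branches, with $|\partial_xf_\pm|\ge\lambda_1>1$. Fix $a_0\in\mathcal N$, with itinerary $(w_n)$. The inverse branches are holomorphic contractions on complex neighbourhoods of uniform size. The contraction principle therefore gives holomorphic functions $\pi_n$ on $\{|a-a_0|<\epsilon\}$, real for real $a$, with
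$$
f_{w_n}(a,\pi_n(a))=\pi_{n+1}(a),\qquad|\pi_n(a)-c_n(a_0)|\le C|a-a_0|,\qquad n\ge1.
$$
The constants $\epsilon$ and $C$ do not depend on $a_0$. Put $\Theta=c_1-\pi_1$. Then $\Theta(a_0)=0$. Also $\Theta'(a_0)=0$, since $(c_n-\pi_n)'(a_0)=(T_{a_0}^{n-1})'(c_1(a_0))\,\Theta'(a_0)$ is bounded in $n$.

\emph{Step 1: $\Theta$ does not vanish identically.} Suppose that it does, and put $\pi_0(a)=c_a$. Then $f_\pm(a,\pi_0(a))=\pi_1(a)$ for both signs. Fix a real $a$ close to $a_0$. For $i,j\ge0$ with $c_i(a_0)<c_j(a_0)$, put
$$v(i,j)=v(j,i)=\max(\pi_i(a)-\pi_j(a),0),$$
and let $v^*<\infty$ be the supremum of these numbers. If $c_{a_0}\notin(c_i(a_0),c_j(a_0))$, then $v(i,j)\le v(i+1,j+1)/\lambda_1$. Otherwise $v(i,j)\le v(i,0)+v(0,j)$. By iteration, $v(i,j)$ is at most $\lambda_1^{-s}v^*$ times the number of monotonicity intervals of $T_{a_0}^s$ in $(c_i(a_0),c_j(a_0))$.

Fix $s$ with $\lambda_1^s>2$. If $v(i,j)>0$, this interval has length $O(|a-a_0|)$, so the number is at most two when $a$ is close enough to $a_0$. Hence $v^*\le2\lambda_1^{-s}v^*$, and $v^*=0$. Thus $\pi_n(a)$ lies on the closed side $w_n$ of $c_a$, and by induction $\pi_n(a)=c_n(a)$. Outside the countably many zeros of the functions $\pi_n-\pi_0$, the itinerary is then constant near $a_0$. This contradicts the hypothesis.

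\emph{Step 2: $\mathcal N$ is null.} By Step~1, $\Theta$ vanishes at $a_0$ to a finite order, which is at least two. So for some integer $M>2/\epsilon$,
\begin{equation}\label{e.order}
|a-a_0|^M\le|\Theta'(a)|,\qquad|\Theta(a)|\le|a-a_0|\,|\Theta'(a)|\qquad\text{for }|a-a_0|\le1/M.
\end{equation}
Let $A$ be the set of $a_0\in\mathcal N$ which satisfy \eqref{e.order} for a given $M$ and lie in a given interval of length $1/M$. It suffices to show that $A$ is null. An \emph{$n$-cylinder} is the set of points of $A$ with given signs $w_1,\dots,w_{n-1}$.

Let $a_0,a_1$ lie in one $n$-cylinder, and put $e_j=c_j-\pi_j$, where $\pi_j$ belongs to $a_0$. For $1\le j<n$ and $a$ near $a_1$ we have $e_{j+1}=\Delta_je_j$, where
$$\Delta_j(a)=\int_0^1\partial_xf_{w_j}(a,\pi_j(a)+te_j(a))\,dt.$$
Here $|\Delta_j|\ge\lambda_1$. Moreover $|\Delta_j'(a_1)|\le C$, because $c_j'(a_1)$ and $\pi_j'(a_1)$ are uniformly bounded. With $\Delta=\prod_{1\le j<n}\Delta_j$ we obtain, at the point $a_1$,
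$$e_n=\Delta\Theta,\qquad e_n'=\Delta\Theta'+O(n|e_n|).$$
Both $e_n$ and $e_n'$ are bounded there, so $|\Delta\Theta'|\le Cn$. By \eqref{e.order}, $|a_1-a_0|^M\le Cn\lambda_1^{-n}$ and $|e_n(a_1)|\le Cn|a_1-a_0|$. Hence there is $\theta<1$ such that every $n$-cylinder, and its image under $c_n$, has diameter at most $C\theta^n$.

Say that an $n$-cylinder \emph{splits} if it contains two nonempty $(n+1)$-cylinders. In that case $|c_n(a)-c_a|\le C\theta^n$ on it. For fixed $a\in A$, the gaps between the times $n$ with this property tend to infinity, since otherwise $c_a$ would be periodic. Choose $\beta>0$ with $2^\beta\theta<1$. For all large $n$, the parameter $a$ lies in an $n$-cylinder with at most $\beta n$ splitting ancestors. There are at most $2^{\beta n}$ such cylinders, and their total measure is at most $C(2^\beta\theta)^n$. By the Borel--Cantelli lemma, $A$ is null.
\end{proof}

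\begin{remark}\label{r.necessary}
Let $A$ be a set of positive measure on which the itinerary is constant and $\sigma_a>0$. Then \eqref{e.tent} fails on $A$. Indeed, for $a,a'\in A$,
$$|c_n(a)-c_n(a')|\le C|a-a'|+\lambda^{-1}|c_{n+1}(a)-c_{n+1}(a')|,$$
so the $c_n$ are uniformly Lipschitz on $A$. Suppose that \eqref{e.tent} holds, and round $a$, $\mu_a(\varphi)$ and $1/\sigma_a$ to polynomial accuracy. We find that, with probability bounded below in $n$, the sequence $(W(j))_{j\le n}$ is within $C\log n$ of one of $n^C$ deterministic sequences. Looking at $k$ equally spaced times shows that each of these events has probability $O((\log n/\sqrt n)^k)$. For large $k$ this is a contradiction.
\end{remark}

\subsection{$\beta$-transformations, Lorenz maps and the Erd\H os--Fortet example}
Let $T_\beta(x)=\beta x\bmod1$, and let $x_0\in(0,1)$ be constant. From $x_{n+1}'=\beta x_n'+x_n$ we get $x_n'\ge\beta^{n-1}x_0$ for $n\ge1$, while the partition points do not increase with $\beta$. So all but countably many $\beta>1$ are transversal. The digit $\lfloor\beta x\rfloor$ satisfies (iv). Thus Theorem~\ref{t.main} applies to the digit sums of any fixed number in a random base.

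For Lorenz maps, let $T_a(x)=f_\pm(a,|x-c_a|^s)$ when $\pm(x-c_a)>0$. Here $0<s<1$, $c_a$ is $C^1$, and $f_\pm$ is $C^2$ with nonvanishing derivative in the second variable. If $|T_a'|\ge\lambda>1$, then (i)--(iii) hold with $\alpha=\min(s,1-s)$.

Finally take $T_a(x)=2x+a\bmod1$, $x_0(a)=a$ and $\varphi(x)=\cos2\pi x+\cos4\pi x$. Then $\mu_a=m$ and $\sigma_a^2=1+\cos2\pi a$. For the example of Erd\H os and Fortet recalled in \cite{S2}, the theorem gives
$$\sum_{i=1}^n\varphi((2^i-1)a)=\sqrt2\,|\cos\pi a|\,W(n)+O(\log n).$$

\section{Preliminaries on single maps}\label{s.prel}

All random variables below take values in standard Borel spaces. Two couplings with a common marginal can therefore be glued, and we do so without comment.

\subsection{The rank of a parameter}\label{ss.rank}
Fix $a$, and write $T=T_a$, $\varphi=\varphi_a$ and $S_n=\sum_{i<n}\varphi\circ T^i$. Let $\LL=\LL_a$ be the transfer operator with respect to $m$. The coordinates of $\varphi$ lie in $V_\alpha$, and $\|1_J\|_\alpha\le5$ for every interval $J$.

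We use the following results of Keller \cite[Theorems~1.13, 3.2, 3.3]{Ke}; see also \cite{HK}. They hold for piecewise monotone $T$ with $|T'|\ge\lambda>1$ and $1/T'$ piecewise $\alpha$-H\"older. The space $V_\alpha$ is a Banach space, it embeds continuously in $L^\infty$ (so multiplication is continuous on it), and $\LL$ is bounded on it. There are $q\ge1$, a finite partition mod $0$ into sets $B_i=T^{-q}B_i$, and probability densities $g_i\in V_\alpha$ vanishing off $B_i$, such that $\LL$ permutes the $g_i$ and
\begin{equation}\label{e.gap}
\Big\|\LL^{qj}f-\sum_ig_i\int_{B_i}f\,dm\Big\|_\alpha\le Ce^{-cj}\|f\|_\alpha,\qquad j\ge0,
\end{equation}
with constants $C,c>0$ depending on $T$.

The ergodic acips $\mu=h\,dm$ are obtained by averaging the $g_i$ over a cycle. The set $B(\mu)$ of $\mu$-typical points is, mod $0$, the union of the corresponding $B_i$. Put
$$P_af=\sum_{\mu=h\,dm}h\int_{B(\mu)}f\,dm,$$
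where the sum runs over the ergodic acips. For all large $R$ the following hold.
\begin{itemize}
\item[(R1)] $\|\LL^jf\|_\alpha\le Re^{-j/R}\|f\|_\alpha+R\|f\|_1$ and $\|\sum_{i<j}(\LL^i-P_a)f\|_\alpha\le R\|f\|_\alpha$ for all $j$ and $f$.
\item[(R2)] There are at most $R$ ergodic acips $\mu=h\,dm$. For each of them, $\|h\|_\alpha\le R$, and there is a matrix $\Sigma_\mu$ with $\|n^{-1}\Cov_\mu(S_n)-\Sigma_\mu\|\le Rn^{-1/2}$ for all $n$.
\end{itemize}
Only the last assertion is not immediate from \eqref{e.gap}. Let $g_i$ belong to $\mu$, and put $\psi=S_q-q\mu(\varphi)$. The function
$$\LL^q(\psi g_i)=\sum_{j<q}\LL^{q-j}\big((\varphi-\mu(\varphi))\LL^jg_i\big)$$
has coordinates in $V_\alpha$, vanishes off $B_i$, and has integral zero. Hence
\begin{equation}\label{e.decay}
\|\LL^{qj}(\psi g_i)\|_1\le Ce^{-cj},
\end{equation}
and $\Cov_{g_idm}(S_{qn})=qn\Sigma+O(1)$ for some matrix $\Sigma$. Composing $S_n$ with $T$, or changing $n$ by at most $q$, alters $S_n$ by a bounded function. So $\Sigma$ depends only on $\mu$, and (R2) follows from the Cauchy--Schwarz inequality.

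Let $\dist(\mu,\mu')=\int_0^1|\mu[0,t]-\mu'[0,t]|\,dt$ be the Kantorovich distance. The next proposition is proved in Section~\ref{s.kmt}.

\begin{proposition}\label{p.kmt}
For all large $R$ the following holds. Let $N\ge2$, and let $J\subset[0,1]$ be an interval with $|J|\ge1/N$. A uniform point $y\in J$ can be coupled with independent standard Gaussian vectors $Z_0,\dots,Z_{N-1}$ so that, with probability at least $1-RN^{-\alpha/4}$, the point $y$ is typical for an ergodic acip $\mu=h\,dm$ and
\begin{itemize}
\item[(a)] $\max_{j\le N}\big|S_j(y)-j\mu(\varphi)-\Sigma_\mu^{1/2}\sum_{i<j}Z_i\big|\le R\log N$;
\item[(b)] $\dist(N^{-1}\sum_{i<N}\delta_{T^iy},\mu)\le N^{-1/4}$;
\item[(c)] $h>0$ almost everywhere on $\{x\in[0,1]:|x-T^Ny|<1/N\}$.
\end{itemize}
\end{proposition}

The \emph{rank} $R(a)$ is the least integer $R\ge1$ for which (R1), (R2) and the conclusion of Proposition~\ref{p.kmt} hold. It is finite for every $a$. We shall need neither boundedness nor measurability of $a\mapsto R(a)$.

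From here until the end of Section~\ref{s.proof}, constants $C$ depend only on the data in (i)--(iv) and on $\|\varphi\|_\infty$. Constants $C_R$ may also depend on $R$, and we take them nondecreasing in $R$.

\subsection{Nearby maps of bounded rank}

\begin{lemma}\label{l.step}
Let $\rho_{\bar a}(y)>0$ and $r=L|a-\bar a|+|u-T_{\bar a}(y)|/\lambda\le\rho_{\bar a}(y)/(4L)$. Then $u$ has a preimage $z$ under $T_a$ in the branch with the same index as that of $y$, and $|z-y|\le r$.
\end{lemma}

\begin{proof}
Move along the segment from $(\bar a,T_{\bar a}(y))$ to $(a,u)$ in unit time, and continue the preimage by the implicit function theorem. By (ii) its speed is at most $r$. By (i) it therefore stays at distance at least $\rho_{\bar a}(y)/2$ from the partition points, so the continuation reaches time $1$.
\end{proof}

The next lemma compares operators from a strong to a weak norm, as in \cite{KL}.

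\begin{lemma}\label{l.near}
Let $R(a),R(a')\le R$ and $\varepsilon=|a-a'|$. Below, $\mu=h\,dm$ and $\mu'=h'dm$ denote ergodic acips of $T_a$ and $T_{a'}$.
\begin{itemize}
\item[(a)] $\|(P_a-P_{a'})f\|_1\le C_R\varepsilon^{\alpha/2}\|f\|_\alpha$.
\item[(b)] For all $h$ and $h'$, $\|h-h'\|_1\le2\int_{\{h=0\}}h'\,dm+C_R\varepsilon^{\alpha/2}$.
\item[(c)] For every $\mu'$ there is a $\mu$ with
$$\|h-h'\|_1+|\mu(\varphi_a)-\mu'(\varphi_{a'})|+\|\Sigma_\mu^{1/2}-\Sigma_{\mu'}^{1/2}\|\le C_R\varepsilon^{\alpha/20}.$$
\end{itemize}
\end{lemma}

\begin{proof}
On $G=\{\rho_a>4L^2\varepsilon\}$, Lemma~\ref{l.step} gives an injective $C^1$ map $\Psi$ with $T_{a'}\circ\Psi=T_a$ and $|\Psi(y)-y|\le L\varepsilon$. By (iii), $|\Psi'|=1+O((\varepsilon/\rho_a)^\alpha)$. Since $\int\rho_a^{-\alpha}dm\le C$, the complements of $G$ and $\Psi(G)$ have measure $O(\varepsilon^\alpha)$. A change of variables gives
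$$
\|(\LL_a-\LL_{a'})f\|_1\le\int_G\big|f-|\Psi'|\,f\circ\Psi\big|\,dm+C\varepsilon^\alpha\|f\|_\infty\le C\varepsilon^\alpha\|f\|_\alpha.
$$
By telescoping and (R1),
\begin{equation}\label{e.tele}
\|(\LL_a^j-\LL_{a'}^j)f\|_1\le C_R\,j\varepsilon^\alpha\|f\|_\alpha.
\end{equation}
Averaging over $j<M$ and using (R1) again, we bound the left side of (a) by $C_R(M^{-1}+M\varepsilon^\alpha)\|f\|_\alpha$. Take $M=\lceil\varepsilon^{-\alpha/2}\rceil$.

By (a), $\|h'-P_ah'\|_1\le C_R\varepsilon^{\alpha/2}$. The function $P_ah'$ is a convex combination of the ergodic densities of $T_a$, in which $h$ has weight at least $\int_{\{h>0\}}h'\,dm$. This proves (b).

For (c), choose $h$ with weight at least $1/R$. Then $\int_{\{h'=0\}}h\,dm\le R\|P_ah'-h'\|_1$. So (b), with the roles exchanged, gives $\|h-h'\|_1\le C_R\varepsilon^{\alpha/2}$. By (iv), $\|\varphi_a-\varphi_{a'}\|_1\le C\varepsilon^\alpha$, so the means differ by at most $C_R\varepsilon^{\alpha/2}$. By these bounds and \eqref{e.tele}, the correlations $\int\varphi_a\otimes\LL_a^j(\varphi_ah)\,dm$ of the two systems differ by at most $C_R(j+1)\varepsilon^{\alpha/2}$. Now (R2) gives
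$$\|\Sigma_\mu-\Sigma_{\mu'}\|\le C_R(M^{-1/2}+M^2\varepsilon^{\alpha/2})\qquad\text{for all }M\ge1.$$
Take $M=\lceil\varepsilon^{-\alpha/5}\rceil$ and use $\|\Sigma_\mu^{1/2}-\Sigma_{\mu'}^{1/2}\|\le\|\Sigma_\mu-\Sigma_{\mu'}\|^{1/2}$.
\end{proof}

\section{Passing from the parameter space to the phase space}\label{s.switch}

We work with the finite measure $d\nu=\tau\,da$ on $\TT$, which is equivalent to $m|_\TT$. Fix $\eta_0>0$, small in terms of $L$, $\lambda$ and $\alpha$. Let $\om\subset(0,1)$ be an open interval on which $x_0,\dots,x_{n-1}$ avoid the partition points, and put $J=x_n(\om)$. For $0<\eta\le\eta_0$, we call the triple $(\om,n,N)$ \emph{$\eta$-admissible} if
\begin{itemize}
\item[(A1)] $|x_n'|\ge1/\eta$ on $\om$;
\item[(A2)] $|\log(D_n(a)/D_n(a'))|\le\eta\,(|x_n(a)-x_n(a')|/|J|)^\alpha$ for $a,a'\in\om$;
\item[(A3)] $N\ge\max(n,\eta^{-3/\alpha})$, $|J|\ge e^{-\sqrt N}$ and $|\om|\le N^{-2/\alpha}$.
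\end{itemize}
We call it \emph{regular} if in addition $N=n^2$, $|J|=1/n$ and $|\om|\le\lambda^{-n/2}$. By Lemma~\ref{l.open}, an admissible interval lies in $\TT$ up to a countable set.

\begin{lemma}\label{l.vitali}
Let $O\subset(0,1)$ be open, $0<\eta\le\eta_0$ and $n_*\ge1$. Up to a null set, $O\cap\TT$ is a countable disjoint union of intervals $\om\subset O$ which belong to $\eta$-admissible triples $(\om,n,N)$ with $n\ge n_*$.
\end{lemma}

\begin{proof}
For $a_0\in O\cap\TT$, choose $n\ge n_*$ with $|x_n'(a_0)|>1/\eta$. By (iii), $\log D_n$ is $\alpha$-H\"older near $a_0$. Hence, for all large $N$, the interval of length $e^{-\sqrt N}$ centred at $a_0$ satisfies (A1)--(A3). Apply Vitali's covering theorem.
\end{proof}

In the following estimate only the rank of $\bar a$ appears. The other parameters in $\om$ may have arbitrarily large rank.

\begin{proposition}\label{p.switch}
Let $(\om,n,N)$ be $\eta$-admissible and $\bar a\in\om$. Put
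$$T=T_{\bar a},\quad R=R(\bar a),\quad n'=n+N,\quad\delta=K|\om|,\quad r_j=\lambda^{j-N}/n'.$$
There are finitely many disjoint intervals $\om'\subset\om$, and corresponding disjoint intervals $I(\om')\subset J$, with the following properties.
\begin{itemize}
\item[(a)] $(\om',n',n'^2)$ is $\eta/2$-admissible and regular, and $T^N(I(\om'))=x_{n'}(\om')$.
\item[(b)] $|x_{n+j}(a)-T^jy|\le2(\delta+r_j)$ for $a\in\om'$, $y\in I(\om')$ and $0\le j\le N$.
\item[(c)] $\displaystyle\sum_{\om'}\min\Big(\frac{\nu(\om')}{\nu(\om)},\frac{|I(\om')|}{|J|}\Big)\ge1-C_R\eta^{\alpha/2}$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Good points.} Let $y$ be uniform in $J$, and put $y_j=T^jy$ and $\rho=\rho_{\bar a}$. By (R1),
\begin{equation}\label{e.dens}
\text{the density of $y_j$ is at most }C_Rf_j,\qquad f_j=e^{-j/R}/|J|+1.
\end{equation}
By (A3),
\begin{equation}\label{e.sum}
\sum_{j<N}r_j^\alpha f_j\le N^{-\alpha}\big(C+N\max(e^{-1/R},\lambda^{-\alpha})^Ne^{\sqrt N}\big)\le C_RN^{-\alpha}\le C_R\eta^3.
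\end{equation}
Since $|\om|\le\eta|J|$, we also have $\sum_{j<N}(\delta f_j)^\alpha\le C_R(\eta^\alpha+N|\om|^\alpha)\le C_R\eta^\alpha$. The probability that $\rho(y_j)<s$ is at most $\min(1,C_Rf_js)$. As $\alpha<1$, it follows that $\E\rho(y_j)^{-\alpha}\le C_Rf_j^\alpha$.

Call $y$ \emph{good} if $n'y_N\notin\mathbb Z$, the distance from $y$ to $\partial J$ exceeds $2(\delta+r_0)$, and
\begin{equation}\label{e.good}
\sum_{j<N}\Big(\frac\delta{\rho(y_j)}\Big)^\alpha\le\eta^{\alpha/2},\qquad\sum_{j<N}\Big(\frac{r_j}{\rho(y_j)}\Big)^\alpha\le\eta^2.
\end{equation}
We have $\delta/|J|\le K\eta$ and $r_0/|J|\le C/N$. So by Markov's inequality, $y$ is good with probability at least $1-C_R\eta^{\alpha/2}$.

\emph{The intervals.} Fix a good $y$, and let $J'$ be the interval $(i/n',(i+1)/n')$ containing $y_N$. By \eqref{e.good}, $\delta+r_j\le2\eta^{1/2}\rho(y_j)$ for $j<N$. Note that
$$L|\om|+(\delta+r_{j+1})/\lambda=\delta+r_j.$$
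Starting with $z_N(a,u)=u$, Lemma~\ref{l.step} therefore gives, by backward induction, $C^1$ functions $z_j$ on $\om\times J'$ such that $z_j$ lies in the branch of $y_j$ and
$$T_a(z_j(a,u))=z_{j+1}(a,u),\qquad|z_j(a,u)-y_j|\le\delta+r_j.$$
By (ii), $|\partial_az_j|\le L+|\partial_az_{j+1}|/\lambda$, so $|\partial_az_j|\le K$. By (iii) and \eqref{e.good},
\begin{equation}\label{e.dist}
|(T_a^N)'(z_0(a,u))|=e^{O(\eta^{\alpha/2})}|(T^N)'(y)|.
\end{equation}

The values of $z_0$ lie in a compact subinterval of $J$, and $|x_n'|>K$ on $\om$. So the equation $x_n(a)=z_0(a,u)$ has a unique solution $a(u)\in\om$, which is $C^1$ in $u\in J'$. It satisfies $x_{n+j}(a(u))=z_j(a(u),u)$, and in particular $x_{n'}(a(u))=u$. Put
$$\om'=\{a(u):u\in J'\},\qquad I(\om')=z_0(\bar a,J')\ni y.$$
The branches are injective. Hence $\om'$ is exactly the set of $a\in\om$ for which $x_n(a)$ follows the branches of $y_0,\dots,y_{N-1}$ and then lands in $J'$, and $I(\om')$ is the set of points which do the same under $T$. Two good points thus give either the same pair of intervals or disjoint ones, and there are finitely many pairs. Property (b) is clear.

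\emph{Proof of (c).} By \eqref{e.cone}, $|x_{n+j}'|\ge\lambda^j/(2\eta)$ on $\om'$ for $j\le N$. Change variables and use \eqref{e.tau}, (A2) and \eqref{e.dist}. Up to factors $e^{O(\eta^{\alpha/2})}$, we obtain
$$
\nu(\om)=\frac{|J|}{D_n(\bar a)},\qquad\nu(\om')=\frac{|J'|}{D_n(\bar a)|(T^N)'(y)|},\qquad|I(\om')|=\frac{|J'|}{|(T^N)'(y)|}.
$$
Since the intervals $I(\om')$ cover the good points, (c) follows.

\emph{Proof of (a).} We have $|x_{n'}'|\ge\lambda^N/(2\eta)$, $N\ge n'/2$ and $|J'|=1/n'$. As $N\ge\eta^{-3/\alpha}$ is large, this gives (A1), (A3) and regularity. For (A2), let $a,a'\in\om'$ and $s=|x_{n'}(a)-x_{n'}(a')|/|J'|$. By \eqref{e.cone}, $|x_{n'}'|\ge\lambda^{N-j}|x_{n+j}'|/2$ on $\om'$, so
$$|a-a'|\le|x_{n+j}(a)-x_{n+j}(a')|\le2sr_j.$$
Also $\rho_a(x_{n+j}(a))\ge\rho(y_j)/2$ for $j<N$. By (A2) for $\om$, (iii) and \eqref{e.good},
$$
\Big|\log\frac{D_{n'}(a)}{D_{n'}(a')}\Big|\le\eta\Big(\frac{2sr_0}{|J|}\Big)^\alpha+L\sum_{j<N}\Big(\frac{4sr_j}{\rho(y_j)}\Big)^\alpha\le C\eta^2s^\alpha\le\frac\eta2s^\alpha.\qedhere
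$$
\end{proof}

\section{Proof of Theorem~\ref{t.main} via successive couplings}\label{s.proof}

We may assume that $|\TT|>0$.

\subsection{Building the partitions}
Put $\eta_k=2^{-k}\eta_0$. We construct countable families $\mathcal Q_k$ of disjoint intervals, each covering $\TT$ mod $0$. Every $\om\in\mathcal Q_k$ comes with an $\eta_k$-admissible triple $(\om,n,N)$.

Lemma~\ref{l.vitali} gives $\mathcal Q_0$. Given $\om\in\mathcal Q_k$, choose $\bar a=\bar a(\om)\in\om$ of \emph{minimal rank}, and apply Proposition~\ref{p.switch}. We call the resulting intervals the \emph{proper children} of $\om$. Cover the interior of the rest of $\om$ by Lemma~\ref{l.vitali}, with $\eta_{k+1}$ and $n_*=n+N$. These intervals are the other children of $\om$. All children together form $\mathcal Q_{k+1}$.

\begin{lemma}\label{l.onestep}
Let $\om\in\mathcal Q_k$ and $R=R(\bar a)$. A child $\om'$, chosen with probability $\nu(\om')/\nu(\om)$, can be coupled with independent standard Gaussian vectors $Z_n,\dots,Z_{n+N-1}$ so that the following event has probability at least $1-C_R\eta_k^{\alpha/2}$. The child is proper and, if $\om$ is regular, $T_{\bar a}$ has an ergodic acip $\mu=h\,dm$ such that for all $a\in\om'$
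\begin{gather}
\max_{j\le N}\Big|\sum_{i=n}^{n+j-1}\big(\varphi_a(x_i(a))-\mu(\varphi_{\bar a})-\Sigma_\mu^{1/2}Z_i\big)\Big|\le R\log N+1,\label{e.S1}\\
\dist\Big(\frac1N\sum_{i=n}^{n+N-1}\delta_{x_i(a)},\mu\Big)\le CN^{-1/4},\label{e.S2}\\
h>0\text{ a.e. on }x_{n+N}(\om'),\qquad|J\cap B(\mu)|\ge|J|/n.\label{e.S3}
\end{gather}
\end{lemma}

\begin{proof}
By Proposition~\ref{p.switch}(c), we can couple $\om'$ with a uniform $y\in J$ so that, with probability at least $1-C_R\eta_k^{\alpha/2}$, the child is proper and $y\in I(\om')$. If $\om$ is not regular, take the $Z_i$ independent of $\om'$.

If $\om$ is regular, couple them with $y$ by Proposition~\ref{p.kmt}, and let $\mu$ be the acip for which $y$ is typical. Suppose that $y\in I(\om')$ and $a\in\om'$. By Proposition~\ref{p.switch}(b), the partial sums along the two orbits differ by at most
$$\sum_{j<N}\osc\big(\varphi,3(\delta+r_j),\bar a,T_{\bar a}^jy\big).$$
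By (iv), \eqref{e.dens}, \eqref{e.sum} and $\delta\le K\lambda^{-n/2}$, this sum has expectation at most $C_RN^{-\alpha}$. So it exceeds $1$ with probability at most $C_RN^{-\alpha}$. The two empirical measures are at distance at most $2N^{-1}\sum_{j<N}(\delta+r_j)\le C/N$.

Thus parts (a), (b) and (c) of Proposition~\ref{p.kmt} give \eqref{e.S1}, \eqref{e.S2} and the first half of \eqref{e.S3}. The second half fails with probability at most $R/n=RN^{-1/2}$. Finally, $N^{-\alpha/4}\le\eta_k^{\alpha/2}$ by (A3).
\end{proof}

\subsection{The coupling}
Choose $\om_0\in\mathcal Q_0$ with probability proportional to $\nu(\om_0)$. Write $(\om_k,n_k,N_k)$ for the triple of $\om_k$, and $\bar a_k=\bar a(\om_k)$. Draw independent standard Gaussian vectors $Z_i$, $i<n_0$.

Let $\mathcal G_k$ be generated by $\om_0,\dots,\om_k$ and the $Z_i$, $i<n_k$. Given $\mathcal G_k$, draw $\om_{k+1}$ and $Z_{n_k},\dots,Z_{n_k+N_k-1}$ from the coupling of Lemma~\ref{l.onestep}. Then draw the remaining $Z_i$, $i<n_{k+1}$, independently.

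The intervals $\om_k$ have the same joint law as the intervals containing a point with law $\nu/\nu(\TT)$. So almost surely they intersect in a single point $a$, which has that law.

Each string of $Z_i$'s has a length determined by the earlier draws, and is standard Gaussian given those draws. So for finitely supported $(t_j)$, the products $\prod_{j<n_k}\exp(\mathrm it_j\cdot Z_j+|t_j|^2/2)$ form a bounded $\mathcal G_k$-martingale of mean $1$. Letting $k\to\infty$ shows that the $Z_i$ are independent standard Gaussian vectors. We choose a Brownian motion with $W(n)=\sum_{i<n}Z_i$.

Call step $k$ \emph{successful} if the event in Lemma~\ref{l.onestep} occurs. This event belongs to $\mathcal G_{k+1}$. Since $a\in\om_k$, the choice of $\bar a_k$ gives $R(\bar a_k)\le R(a)$. Hence almost surely
$$\sum_k\mathbf P(\text{step $k$ is not successful}\mid\mathcal G_k)\le C_{R(a)}\sum_k\eta_k^{\alpha/2}<\infty.$$
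By L\'evy's conditional Borel--Cantelli lemma, almost surely there is $k_1$ such that for all $k\ge k_1$ the interval $\om_k$ is regular and step $k$ is successful. Fix such an outcome and put $R=R(a)$. For $k\ge k_1$,
\begin{equation}\label{e.growth}
n_{k+1}=n_k+n_k^2,\qquad|\om_k|\le\lambda^{-n_k/2}.
\end{equation}

\subsection{The limit measure and the error}
Let $\mu_k=h_k\,dm$ be an acip of $T_{\bar a_k}$ provided by step $k$. Let $f$ be the uniform density on $x_{n_{k+1}}(\om_{k+1})$, so that $\|f\|_\alpha\le5n_{k+1}$. By \eqref{e.S3} at steps $k$ and $k+1$,
$$P_{\bar a_k}f=h_k,\qquad P_{\bar a_{k+1}}f\ge h_{k+1}/n_{k+1}.$$
Lemma~\ref{l.near}(a) gives $\int_{\{h_k=0\}}h_{k+1}\,dm\le C_Rn_{k+1}^2|\om_k|^{\alpha/2}$. This tends to zero by \eqref{e.growth}. So $\|h_k-h_{k+1}\|_1\to0$, by Lemma~\ref{l.near}(b).

Lemma~\ref{l.near}(c) associates with each $\mu_k$ a nearby ergodic acip of $T_a$. Distinct ergodic densities of $T_a$ are at distance $2$ in $L^1$. The associated acip is therefore the same measure $\mu$ for all large $k$, and
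$$|\mu_k(\varphi_{\bar a_k})-\mu(\varphi_a)|+\|\Sigma_{\mu_k}^{1/2}-\Sigma_\mu^{1/2}\|\le C_R\lambda^{-\alpha n_k/40}.$$
Almost surely $|Z_i|\le i$ for large $i$. So for large $k$ we may replace the mean and the covariance in \eqref{e.S1} by $\mu(\varphi_a)$ and $\Sigma_\mu$, at a cost of at most $1$. Since $\log n_{l+1}\ge2\log n_l$, we get for $n_k\le n\le n_{k+1}$
\begin{equation}\label{e.final}
\begin{split}
\Big|\sum_{i<n}\big(\varphi_a(x_i(a))-\mu(\varphi_a)\big)-\Sigma_\mu^{1/2}W(n)\Big|&\le O(1)+\sum_{l=k_1}^k(2R\log n_l+2)\\
&\le4R\log n+O(\log\log n).
\end{split}
\end{equation}

Apply this construction to each of the observables $x\mapsto x^j$. By \eqref{e.final}, the empirical measures of the orbit of $x_0(a)$ converge for almost every $a\in\TT$. Call the limit $\mu_a$; it is a measurable function of $a$. For a general observable, \eqref{e.S2} and $n_k/n_{k+1}\to0$ show that the empirical measures converge to $\mu$ along the times $n_k$. Hence $\mu=\mu_a$. This proves the assertion on typicality, and also (a) with $C(a)=4R(a)$ when $m_1=\nu/\nu(\TT)$.

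\subsection{Other initial laws and the lower bound}
For general $m_1$, reweight the coupling by the density of $m_1$ with respect to $\nu/\nu(\TT)$. Then $a\sim m_1$, and \eqref{e.final} still holds almost surely. The new law of $(Z_i)$ is absolutely continuous with respect to the Gaussian product law. By Kolmogorov's zero--one law, the two laws agree on the tail $\sigma$-field.

Two laws of sequences which agree on the tail $\sigma$-field can be coupled so that the sequences eventually coincide almost surely (\cite{Go}; see also \cite[Chapter~4]{Th}). Replacing $(Z_i)$ by the Gaussian sequence obtained in this way changes \eqref{e.final} by $O(1)$. This proves (a).

For (b) we use the argument of Erd\H os and R\'enyi \cite{ER}. Let $c>0$ and $v\in\R^d$ be rational, with $|v|^2<2c$. The probability that
$$|W(n+\lfloor c\log n\rfloor)-W(n)-v\log n|\le1$$
is $n^{-|v|^2/(2c)+o(1)}$. Along $n=\lfloor j\log^2j\rfloor$ these events are eventually independent, and the sum of their probabilities diverges. So almost surely infinitely many of them occur, for all such $c$ and $v$.

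Over the same time interval the centred Birkhoff sum changes by at most $2c\|\varphi\|_\infty\log n$. With $\kappa=\limsup\mathcal E_n/\log n$, we get $|\Sigma_a^{1/2}v|\le2\kappa+2c\|\varphi\|_\infty$. By continuity,
$$|\Sigma_a^{1/2}v|\le2\kappa+|v|^2\|\varphi\|_\infty\qquad\text{for all }v\in\R^d.$$
Take $v$ in the top eigenspace of $\Sigma_a$, with $|v|=\|\Sigma_a\|^{1/2}/(2\|\varphi\|_\infty)$. This gives (b).\qed

\section{Proof of Proposition~\ref{p.kmt} via a dyadic construction}\label{s.kmt}

In this section the map and the observable are fixed, and the constants $C,c>0$ may depend on them.

\subsection{Smooth densities}
Let $\Lambda$ be holomorphic near $0\in\mathbb C^d$ and real at real points, with $\Lambda(0)=0$, $\nabla\Lambda(0)=0$ and $\nabla^2\Lambda(0)=\mathrm{Id}$. Put $Q=[-r,r]^d$. We take $r>0$ so small that $\Lambda$ is holomorphic, with $\|\nabla^2\Lambda-\mathrm{Id}\|\le1/2$, on a neighbourhood of $\{\zeta+\mathrm it:\zeta\in\R^d,\ |\zeta|\le r,\ t\in2Q\}$. On this set,
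\begin{equation}\label{e.re}
\operatorname{Re}\Lambda(\zeta+\mathrm it)\le\tfrac34|\zeta|^2-\tfrac14|t|^2.
\end{equation}
We write $\hat\gamma(t)=\int e^{\mathrm it\cdot x}\gamma(x)\,dx$.

\begin{lemma}\label{l.dens}
There are $C_0\ge1$ and $0<\epsilon\le1/(240C_0)$ with the following property. For all large $N$ there is a probability density $\gamma_N\propto\exp(-|x|^2/(2N)+E_N(x))$ on $\R^d$, where $E_N$ is smooth and constant outside a compact set, such that
\begin{gather}
|\nabla E_N(x)|\le C_0\big(N^{-1}+\min(|x|/N,\epsilon)^2\big),\label{e.score}\\
\|\gamma_N*\gamma_N-\gamma_{2N}\|_1+\sup_{t\in Q}|\hat\gamma_N(t)-e^{N\Lambda(\mathrm it)}|+\int_{|x|>N}\gamma_N\le Ce^{-cN}.\label{e.semi}
\end{gather}
\end{lemma}

\begin{proof}
Let $0\le\chi\le1$ be smooth and even, equal to $1$ on $Q$ and supported in $2Q$. Let $\tilde\gamma_N$ be the real Schwartz function with Fourier transform $\chi(t)e^{N\Lambda(\mathrm it)}$. Its integral is $1$, and integration by parts gives $|\tilde\gamma_N(x)|\le C(N/|x|)^{d+1}$.

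Let $\zeta\in\R^d$ satisfy $|\zeta|\le r/4$ and $\zeta\cdot x\ge0$. In the inversion formula, discard $2Q\setminus Q$ and shift the contour, that is, apply Stokes' theorem on $\{s\zeta+\mathrm it:0\le s\le1,\ t\in Q\}$. By \eqref{e.re},
\begin{equation}\label{e.shift}
\tilde\gamma_N(x)=(2\pi)^{-d}\int_Qe^{N\Lambda(\zeta+\mathrm it)-(\zeta+\mathrm it)\cdot x}\,dt+O(e^{-r^2N/5}).
\end{equation}
The same formula holds for $-\nabla\tilde\gamma_N$, with the additional factor $\zeta+\mathrm it$ in the integral.

Let $|x|\le\epsilon_0N$, with $\epsilon_0$ small, and choose $\zeta$ with $\nabla\Lambda(\zeta)=x/N$. Then $\zeta=x/N+O(|x/N|^2)$, $\zeta\cdot x\ge0$, and $\iota:=\zeta\cdot x/N-\Lambda(\zeta)\le r^2/10$. Put $H=\nabla^2\Lambda(\zeta)$. By Taylor's formula and the bound on $\nabla^2\Lambda$, the integrand in \eqref{e.shift} equals
$$e^{-N\iota}\big(e^{-Nt\cdot Ht/2}+O(N|t|^3e^{-N|t|^2/4})\big).$$
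Since $\int_Qte^{-Nt\cdot Ht/2}dt=0$, we obtain
\begin{gather*}
\tilde\gamma_N(x)=e^{-N\iota}(2\pi N)^{-d/2}\big((\det H)^{-1/2}+O(N^{-1/2})\big),\\
\nabla\tilde\gamma_N(x)+\zeta\tilde\gamma_N(x)=O(e^{-N\iota}N^{-d/2-1}).
\end{gather*}
So on this ball $\tilde\gamma_N=(2\pi N)^{-d/2}\exp(-|x|^2/(2N)+E(x))$, where $E(0)=O(1)$ and $|\nabla E(x)|\le C(N^{-1}+|x/N|^2)$.

Let $0\le\chi_0\le1$ be smooth, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. For $\epsilon\le\min(\epsilon_0/2,r/4)$, put $E_N(x)=E\big(\chi_0(x/(\epsilon N))\,x\big)$. Then \eqref{e.score} holds with a constant $C_0$ independent of $\epsilon$. Now fix such an $\epsilon\le1/(240C_0)$.

By \eqref{e.score}, $|E_N(x)|\le C+|x|^2/(4N)$. So the function $(2\pi N)^{-d/2}\exp(-|x|^2/(2N)+E_N(x))$ has mass at most $Ce^{-cN}$ on $\{|x|>\epsilon N\}$. Elsewhere it equals $\tilde\gamma_N$. For $|x|>\epsilon N$, formula \eqref{e.shift} with $\zeta=\epsilon x/|x|$, together with the polynomial bound above, gives
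\begin{equation}\label{e.tail}
|\tilde\gamma_N(x)|\le C\min\big(e^{-cN},(N/|x|)^{d+1}\big).
\end{equation}
The right side has an exponentially small integral. Hence $\|\gamma_N-\tilde\gamma_N\|_1\le Ce^{-cN}$. Finally, $\tilde\gamma_N*\tilde\gamma_N-\tilde\gamma_{2N}$ has Fourier transform $(\chi^2-\chi)e^{2N\Lambda(\mathrm it)}$, so it satisfies the bound \eqref{e.tail} for all $x$. This proves \eqref{e.semi}.
\end{proof}

\subsection{The dyadic scheme}
In place of the quantile coupling of \cite{KMT} we use the standard synchronous coupling of two diffusions, which works in any dimension.

\begin{lemma}\label{l.sync}
Let $F:\R^d\to\R$ be smooth with compactly supported gradient, and let $U$ have density proportional to $e^{-|u|^2/2+F(u)}$. Then $U$ can be coupled with a standard Gaussian vector $V$ so that $\E e^{b|U-V|}\le\E e^{b|\nabla F(U)|}$ for all $b>0$.
\end{lemma}

\begin{proof}
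The law of $U$ is invariant for $dU_t=(-U_t+\nabla F(U_t))\,dt+\sqrt2\,dB_t$. The stationary solution on the whole time axis satisfies
$$U_0=\sqrt2\int_{-\infty}^0e^t\,dB_t+\int_{-\infty}^0e^t\,\nabla F(U_t)\,dt.$$
The first term is a standard Gaussian vector $V$. Apply Jensen's inequality to the second.
\end{proof}

If $F$ depends smoothly on a parameter, this explicit coupling depends measurably on it.

\begin{lemma}\label{l.dyadic}
Let $\ell$ be large and let $M$ be a power of $2$. Independent vectors $X_1,\dots,X_M$ with density $\gamma_\ell$ can be coupled with a standard Brownian motion $W$ so that, for all $v>0$,
$$\mathbf P\Big(\max_{k\le M}|X_1+\dots+X_k-W(k\ell)|>v\Big)\le CMe^{-c\ell}+CM^Ce^{-cv}.$$
\end{lemma}

\begin{proof}
We construct vectors $X_I$ and $W_I$ for the dyadic subintervals $I$ of $[0,M\ell]$ of length at least $\ell$, beginning with the longest. Suppose that $|I|=N\ge2\ell$ and that $X_I=\sqrt Ns$ is known. Given everything drawn so far, draw $(U_I,V_I)$ by Lemma~\ref{l.sync} with
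$$F(u)=E_{N/2}\big(\sqrt N(s+u)/2\big)+E_{N/2}\big(\sqrt N(s-u)/2\big).$$
For the two halves $I^\pm$ of $I$, put
$$X_{I^\pm}=(X_I\pm\sqrt NU_I)/2,\qquad W_{I^\pm}=(W_I\pm\sqrt NV_I)/2,$$
and let $\Delta_I=\sqrt N|U_I-V_I|$. To start, take $N=M\ell$, draw $(U_*,V_*)$ with $F(u)=E_N(\sqrt Nu)$, and put $X_{[0,N]}=\sqrt NU_*$, $W_{[0,N]}=\sqrt NV_*$ and $\Delta_*=\sqrt N|U_*-V_*|$.

The $V$'s are independent standard Gaussian vectors. So the $W_I$ are the increments of a Brownian motion, by L\'evy's construction. The pair $(X_{I^+},X_{I^-})$ is drawn from the conditional law of two independent vectors with density $\gamma_{N/2}$, given that their sum is $X_I$. By \eqref{e.semi} and induction over the levels, the law of $(X_I)_{|I|=\ell}$ is within $CMe^{-c\ell}$ of the product law in total variation. At this cost in probability we can replace these vectors by independent ones.

It remains to estimate the $\Delta_I$. Put $w=|s|+|u|$. For large $\ell$, \eqref{e.score} gives $\sqrt N|\nabla F(u)|\le C_0(2+w^2)$ and $|\nabla F(u)|\le C_0\epsilon(1+w)$. Hence
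$$\max\big(\epsilon\sqrt N|\nabla F(u)|,\ |F(u)-F(0)|\big)\le(1+|s|^2+|u|^2)/120.$$
Write $\E_s$ for the expectation given the earlier draws. It follows that $\E_se^{|U_I|^2/4}\le Ce^{|s|^2/60}$. Lemma~\ref{l.sync} then gives $\E_se^{\epsilon\Delta_I}\le Ce^{|s|^2/40}$.

The normalised values on the two halves are $s_\pm=(s\pm U_I)/\sqrt2$, and $|s_\pm|^2/6\le|s|^2/8+|U_I|^2/4$. Since $\frac1{40}+\frac18+\frac1{60}=\frac16$, the Cauchy--Schwarz inequality yields
$$\E_s\exp\big(\epsilon\Delta_I/2+|s_\pm|^2/12\big)\le C\exp(|s|^2/12).$$
In the same way, $\E\exp(\epsilon\Delta_*/2+|U_*|^2/12)\le C$.

Fix a dyadic interval $I_0$ of length $\ell$, and put $\Delta=\Delta_*+\sum_{I\supsetneq I_0}\Delta_I$. Iterating the last estimates gives $\E e^{\epsilon\Delta/2}\le C^{1+\log_2M}$. The difference between the two partial sum processes at the midpoint of $I$ is the average of the differences at its endpoints, plus a vector of length $\Delta_I/2$. So at the endpoints of $I_0$ it is at most $\Delta$. Markov's inequality and a sum over the $M$ choices of $I_0$ complete the proof.
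\end{proof}

\subsection{From Birkhoff sums to independent vectors}
We return to the notation of Section~\ref{ss.rank}. Fix $g=g_i$, let $\mu$ be its acip, and put $\hat T=T^q$ and $\psi=S_q-q\mu(\varphi)$.

\begin{lemma}\label{l.stat}
For $N\ge2$, a point $y\sim g\,dm$ can be coupled with a standard Brownian motion $W$ so that, with probability at least $1-C/N$,
$$\max_{j\le N}|S_j(y)-j\mu(\varphi)-\Sigma_\mu^{1/2}W(j)|\le C\log N.$$
\end{lemma}

\begin{proof}
\emph{Degenerate directions.} Let $v\in\ker\Sigma_\mu$ and $\psi_0=v\cdot\psi$. The operator $\hat\LL f=\LL^q(fg)/g$ is adjoint to $f\mapsto f\circ\hat T$ in $L^2(g\,dm)$. Put $u=\sum_{j\ge1}\hat\LL^j\psi_0$. The terms are bounded by $\|\psi_0\|_\infty$, and by \eqref{e.decay} they decay exponentially in $L^1(g\,dm)$. So $|u|>k\|\psi_0\|_\infty+1$ has probability at most $Ce^{-ck}$.

The function $w=\psi_0+u-u\circ\hat T$ satisfies $\hat\LL w=0$. Hence the functions $w\circ\hat T^j$ are orthogonal, and $\int w^2g\,dm=q\,v\cdot\Sigma_\mu v=0$. Thus $\psi_0=u\circ\hat T-u$, and its first $N$ Birkhoff sums are $O(\log N)$ with probability at least $1-C/N$.

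We may therefore project onto the range of $\Sigma_\mu$, and afterwards complete $W$ by independent coordinates. After a linear change of the observable, we assume that $q\Sigma_\mu=\mathrm{Id}$. We may also assume that $N$ is large.

\emph{Perturbed operators.} Put $\MM_zf=\LL^q(e^{z\cdot\psi}f)$. This is the $q$-th power of $f\mapsto\LL(e^{z\cdot(\varphi-\mu(\varphi))}f)$, so it is a holomorphic family of operators on $V_\alpha$. It preserves the functions vanishing off $B_i$. On that subspace, $\MM_0$ has the simple eigenvalue $1$ and a spectral gap, by \eqref{e.gap}. Analytic perturbation theory (see \cite{HH}) gives a leading eigenvalue $e^{\Lambda(z)}$, where $\nabla\Lambda(0)$ is the mean of $\psi$ and $\nabla^2\Lambda(0)$ is its asymptotic covariance. So $\Lambda$ is as in Lemma~\ref{l.dens}. For small $r$ there are also functions $g^{(t)}$ with
\begin{equation}\label{e.pert}
\|\MM_{\mathrm it}^jg-e^{j\Lambda(\mathrm it)}g^{(t)}\|_1\le Ce^{-cj},\qquad\|g^{(t)}\|_1\le C,\qquad t\in Q.
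\end{equation}

\emph{One block.} Put $\ell=\lceil C_1\log N\rceil$, with $C_1$ large, and $\hat S_j=\sum_{k<j}\psi\circ\hat T^k$. Let $G$ be a centred Gaussian vector with covariance $\ell\,\mathrm{Id}$, independent of $y$. Let $\vartheta_j$ be the law of $(\hat T^jy,\,G+\hat S_j(y))$ on $[0,1]\times\R^d$. Its density at $(x,s)$ is
$$(2\pi)^{-d}\int e^{-\mathrm it\cdot s-\ell|t|^2/2}\,(\MM_{\mathrm it}^jg)(x)\,dt.$$
Let $\vartheta_\ell*\gamma_\ell$ denote the convolution in the second coordinate. We claim that
\begin{equation}\label{e.tv}
\|\vartheta_{2\ell}-\vartheta_\ell*\gamma_\ell\|_{TV}\le Ce^{-c\ell}.
\end{equation}
For each $s$, the $L^1(dx)$ distance between the two densities is at most
$$\int e^{-\ell|t|^2/2}\,\|\MM_{\mathrm it}^{2\ell}g-\hat\gamma_\ell(t)\MM_{\mathrm it}^\ell g\|_1\,dt.$$
On $Q$ the norm is at most $Ce^{-c\ell}$, by \eqref{e.pert} and \eqref{e.semi}. Off $Q$ it is at most $2$. So the integral is at most $Ce^{-c\ell}$. Both measures have mass at most $Ce^{-c\ell}$ outside $\{|s|\le C\ell\}$. Integrating over this ball proves \eqref{e.tv}.

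\emph{Iteration.} The map $\Phi(x,s)=(\hat T^\ell x,\,s+\hat S_\ell(x))$ sends $\vartheta_\ell$ to $\vartheta_{2\ell}$. By \eqref{e.tv} there are random variables $\xi\sim\vartheta_\ell$ and $(\xi',X)\sim\vartheta_\ell\otimes\gamma_\ell$ such that
\begin{equation}\label{e.pass}
\Phi(\xi)=\xi'+(0,X)
\end{equation}
with probability at least $1-Ce^{-c\ell}$. Start from $\xi_0=\Phi(y,G)$. Given the past, draw $(\xi_k,X_k)$ from the conditional law of $(\xi',X)$ given $\xi=\xi_{k-1}$. By induction, $(X_1,\dots,X_k,\xi_k)$ has law $\gamma_\ell^{\otimes k}\otimes\vartheta_\ell$.

Let $M$ be the least power of $2$ with $M\ge N$. The map $\Phi$ commutes with translations of the second coordinate. So if \eqref{e.pass} holds at the first $M$ steps, then
$$\Phi^{k+1}(y,G)=\xi_k+(0,X_1+\dots+X_k),\qquad k\le M.$$
Outside an event of probability $CMe^{-c\ell}$ this is the case, and in addition $G$ and the second coordinates of $\xi_0,\dots,\xi_M$ are $O(\ell)$. Since $\psi$ is bounded, we then have
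$$\max_{k\le M}|\hat S_{k\ell}(y)-X_1-\dots-X_k|\le C\ell.$$

Choose $C_1$ large and apply Lemma~\ref{l.dyadic} with $v$ a large multiple of $\log N$. We get a Brownian motion $\hat W$ with $\max_{k\le M}|\hat S_{k\ell}(y)-\hat W(k\ell)|\le C\log N$, with probability at least $1-C/N$. With the same probability, the oscillation of $\hat W$ on each interval $[k\ell,(k+1)\ell]$, $k<M$, is $O(\log N)$. Now put $W(t)=\sqrt q\,\hat W(t/q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.kmt}]
Small $N$ are covered by increasing $R$. Since $\|1_J/|J|\|_\alpha\le5N$, \eqref{e.gap} gives a multiple $j_0=O(\log N)$ of $q$ such that the law of $T^{j_0}y$ is within $1/N$, in total variation, of a convex combination of the measures $g_i\,dm$. Choose $i$ with the corresponding weights, and then $y^*\sim g_i\,dm$, in such a way that $T^{j_0}y=y^*$ with probability at least $1-1/N$. On this event $y$ is almost surely typical for the acip $\mu=h\,dm$ of $g_i$.

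Given $i$, couple $y^*$ with $W$ by Lemma~\ref{l.stat}, and let the $Z_j$ be the unit increments of $W$. Their law does not depend on $i$. Since $|S_j(T^{j_0}y)-S_j(y)|\le2j_0\|\varphi\|_\infty$, we obtain (a).

Given $i$, the point $y^*$ and its iterates have laws bounded by $q\mu$. The functions $1_{[0,t]}$ are bounded in $V_\alpha$, so by (R1) their Birkhoff sums of length $N$ have $\mu$-variance at most $CN$. Hence the expected distance from the empirical measure of $y^*$ to $\mu$ is at most $CN^{-1/2}$. The empirical measures of $y$ and $T^{j_0}y$ are at distance at most $j_0/N$. So (b) fails with probability at most $CN^{-1/4}$.

Finally, $h(x)\le\osc(h,1/N,x)$ for almost every $x$ such that $h$ has essential infimum $0$ on the $1/N$-neighbourhood of $x$. These points therefore have $\mu$-measure at most $\|h\|_\alpha N^{-\alpha}$. Applying this to $T^{N-j_0}y^*$ shows that (c) fails with probability at most $CN^{-\alpha}$.
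\end{proof}

\end{document}
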